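# A cyclic-shift proof of the survival estimate for weakly subcritical multitype branching processes in random environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peigné and Pham proved that a weakly subcritical multitype branching process in an iid environment survives to time $n$ with probability of order $\rho^n n^{-3/2}$. We give a short, self-contained proof that uses no conditioned limit theorem. Averaging over cyclic shifts of the environment gives a factor $1/n$, and an ordinary tail estimate gives the factor $\rho^n n^{-1/2}$. The irreducibility, expansion and non-lattice hypotheses are not needed.

## 1. Introduction

Let $(Z_n)$ be a branching process with $p$ types in an iid environment $f_1,f_2,\dots$, started from one particle of any fixed type $i_0$. Write $\mathbb P_f,\mathbb E_f$ for probability and expectation given the environment. Under $\mathbb P_f$, particles reproduce independently. A type-$i$ particle of generation $k-1$ has an offspring vector distributed as $\xi_k^i\in\mathbb N^p$, whose law is specified by $f_k$.

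Let $|\cdot|$ denote the sum of the entries of a nonnegative vector or matrix, and put
$$M_k(i,j)=\mathbb E_f\,\xi_k^i(j),\qquad G_{j,k}=M_{j+1}\cdots M_k,\qquad S_{j,k}=\log|G_{j,k}|,$$
with $G_{k,k}=I$. Write $G_k=G_{0,k}$, $S_k=S_{0,k}$ and $q_n=\mathbb P_f(Z_n\ne0)$. For $0\le s\le1$, let
$$\lambda(s)=\lim_n\big(\mathbb E|G_n|^s\big)^{1/n},\qquad \Lambda=\log\lambda .$$
The symbols $\lesssim,\gtrsim,\asymp$ hide positive deterministic constants that depend only on the law of $f_1$.

We use the following hypotheses.

- **H1** (P1 and P3 of [1]). $\mathbb E|M_1|<\infty$, and there is $B>1$ such that almost surely the entries of $M_1$ are positive and all their ratios are at most $B$.
- **H2** (P4 and weak subcriticality). $\lim_n \mathbb E S_n/n<0$, and the left derivative $\Lambda'(1)$ is positive.
- **H3** (P7(a) and P7(c)). There are $\varepsilon,K>0$ such that almost surely, for all $i,j$,
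$$\mathbb P_f(\xi_1^i(j)\ge2)\ge\varepsilon,\qquad \mathbb E_f|\xi_1^i|^2\le K .$$

**Theorem 1.** *Assume H1–H3. Then $\Lambda'$ has a unique zero $\theta\in(0,1)$, the number $\rho=\lambda(\theta)$ lies in $(0,1)$, and*
$$\mathbb P(Z_n\neq0)\asymp\rho^n n^{-3/2}\qquad(n\ge1).$$

This is the main theorem of [1], without its hypotheses P2, P5, P6 and P7(b).

In [1], P7 is used as an almost sure condition on the offspring laws, as in H3, but it is printed without conditioning on the environment. The next theorem covers the averaged reading as well.

**Theorem 2.** *Theorem 1 remains true if H3 is replaced by $\mathbb E|\xi_1^i|^2<\infty$ for all $i$.*

### Earlier results

For one type, exact asymptotics are known; see Geiger, Kersting and Vatutin [2] and Afanasyev, Böinghoff, Kersting and Vatutin [3]. Vatutin and Dyakonova [4] obtained asymptotics for several types when the mean matrices share a left eigenvector.

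Without such a restriction, the best result I know is that of Peigné and Pham [1]. Their proof uses harmonic functions for a killed Markov walk and its dual, conditioned local limit theorems adapted from [5], approximate time reversal, and a Doob transform. Grama and Xiao [6] have since strengthened the conditioned local estimates.

### What is new

We replace that fluctuation theory by the following formula, which does not require subcriticality. Put $\psi(s)=s/(1-e^{-s})$, with $\psi(0)=1$.

**Proposition 3.** *Under H1 and H3,*
$$\mathbb P(Z_n\ne0)\asymp\frac1n\,\mathbb E\,\psi(S_n).$$

The right side involves only the endpoint $S_n$. The formula rests on the observation that $(S_k)_{k\le n}$ stays within a bounded distance of a walk whose increments are exactly cyclically exchangeable.

Cyclic shifts are classical in fluctuation theory [7], and Chaumont, Hobson and Yor [8] applied them to exponential functionals of Lévy processes. Identity (6) below is of the kind found there. To my knowledge, their use for this problem, Proposition 3, and the weakened hypotheses are new.

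Sections 2–4 prove Theorem 1. Section 5 is needed only for Theorem 2. Only textbook results are used without proof, the deepest being analytic perturbation of a simple eigenvalue.

## 2. Closing the environment into a cycle

We assume H1 throughout. Let $\mathcal K$ be the cone of positive vectors whose coordinate ratios are at most $B$. For nonzero $x\ge0$, a row or a column as appropriate, $xM_k$ and $M_kx$ lie in $\mathcal K$. Hence every row sum of a product $G$ of mean matrices is at least $|G|/(pB)$. This gives the Furstenberg–Kesten inequality
$$\frac{|A|\,|G|}{pB}\le|AG|\le|A|\,|G| \tag{1}$$
for every nonnegative row vector or matrix $A$. Put $D=\log(pB)$.

**The cycle of length $N$.** Keep $f_1,\dots,f_N$ and extend them periodically, so that $f_{k+N}=f_k$. By the Perron–Frobenius theorem, $G_N$ has a unique positive left eigenvector $\pi$ with $|\pi|=1$. Define
$$T_k=\log|\pi G_k|\qquad(k\ge0).$$
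Then $T_0=0$ and $\pi G_{k+N}=\pi G_NG_k=e^{T_N}\pi G_k$. Together with (1), this gives
$$T_{k+N}=T_k+T_N,\qquad S_{j,k}-D\le T_k-T_j\le S_{j,k}\quad(j\le k). \tag{2}$$
It also shows that $\pi G_j$ is a positive left eigenvector of $G_{j,j+N}$. Since $f_1,\dots,f_N$ are iid, we obtain:

> **Rotation property.** The rotation $(f_k)\mapsto(f_{j+k})$ preserves the law of the periodic environment and replaces $(T_k)$ by $(T_{j+k}-T_j)$. In particular, it fixes $T_N$.

**The exponent.** By (1) and Fekete's lemma,
$$\lambda(s)^n\le\mathbb E|G_n|^s\le pB\,\lambda(s)^n\qquad(0\le s\le1). \tag{3}$$
Thus $\Lambda$ is a uniform limit of continuous convex functions on $[0,1]$, and $\Lambda(0)=0$.

Assume H2. Some $\mathbb ES_n$ is negative, so $\mathbb Ee^{sS_n}<1$ and $\Lambda(s)<0$ for small $s>0$. Since also $\Lambda'(1)>0$, the function $\Lambda$ attains its minimum at some $\theta\in(0,1)$, and $\rho=\lambda(\theta)\in(0,1)$.

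Section 4 proves the following estimate of Bahadur–Rao type.

**Proposition 4.** *Under H1 and H2, $\theta$ is the only zero of $\Lambda'$ in $(0,1)$, and*
$$\mathbb P(S_n\ge x)\lesssim\rho^nn^{-1/2}e^{-\theta x}\qquad(n\ge1,\ x\in\mathbb R).$$
*There is an integer $n_0$ such that the reverse bound holds for $n\ge n_0$ and $0\le x\le\sqrt n$.*

## 3. Proof of Theorem 1

We first prove a standard comparison (compare [9] and [1]). Under H1 and H3,
$$\frac1{q_n}\asymp\sum_{k=1}^ne^{-S_k}. \tag{4}$$

*Proof of (4).* Let $u_k(i)$ be the $\mathbb P_f$-probability that the line of a type-$i$ particle of generation $k$ reaches generation $n$. Thus $u_n=\mathbf 1$ and $u_0(i_0)=q_n$. Put $m_k=\max_iu_k(i)>0$.

Take a type-$i$ particle of generation $k-1$, and let $Y$ count its children whose lines reach generation $n$. Then $u_{k-1}(i)=\mathbb P_f(Y\ge1)$ and $(M_ku_k)(i)=\mathbb E_fY$. By H3,
$$\varepsilon m_k\le\mathbb P_f(Y\ge1)\le\mathbb E_fY\le Km_k,$$
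$$\varepsilon m_k^2\le\mathbb P_f(Y\ge2)\le\mathbb E_fY-\mathbb P_f(Y\ge1)\le\mathbb E_f[Y(Y-1)]\le Km_k^2 .$$

Set $\alpha_k=(G_ku_k)(i_0)$. Multiply these inequalities by $G_{k-1}(i_0,i)$ and sum over $i$. Since H3 gives $|M_k|\asymp1$, inequality (1) yields
$$\alpha_{k-1}\asymp\alpha_k\asymp e^{S_k}m_k,\qquad \alpha_k-\alpha_{k-1}\asymp e^{S_k}m_k^2 .$$
Hence $1/\alpha_{k-1}-1/\alpha_k\asymp e^{-S_k}$. Sum over $k$, using $\alpha_0=q_n$ and $\alpha_n\asymp e^{S_n}$. ∎

*Proof of Proposition 3.* Take the cycle of length $n$, and let $q_n^{(j)}$ be the value of $q_n$ after rotation by $j$. Interpolate $T$ linearly between integers and put
$$W(t)=\int_t^{t+n}e^{-T_s}\,ds .$$
The increments of $T$ are bounded, because $|M_k|\asymp1$. So (4) and (2) give
$$\frac1{q_n^{(j)}}\asymp\sum_{k=1}^ne^{-(T_{j+k}-T_j)}\asymp e^{T_t}W(t)\qquad(j\le t\le j+1). \tag{5}$$

Since $T_{t+n}=T_t+T_n$, we have
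$$W'(t)=-(1-e^{-T_n})e^{-T_t},\qquad W(n)=e^{-T_n}W(0).$$
Therefore
$$\int_0^n\frac{e^{-T_t}}{W(t)}\,dt=\frac{\log W(0)-\log W(n)}{1-e^{-T_n}}=\psi(T_n). \tag{6}$$
If $T_n=0$, then $W$ is constant and the integral equals $1=\psi(0)$.

By (5) and (6), $\sum_{j=0}^{n-1}q_n^{(j)}\asymp\psi(T_n)$. Each $q_n^{(j)}$ has the law of $q_n$, so
$$n\,\mathbb Eq_n\asymp\mathbb E\psi(T_n).$$
Finally, $1/\psi(s)=\int_0^1e^{-su}du$ shows that $0<\psi'\le\psi$. As $|T_n-S_n|\le D$, it follows that $\psi(T_n)\asymp\psi(S_n)$. ∎

*Proof of Theorem 1.* By Proposition 4,
$$\mathbb E\psi(S_n)=\int_{\mathbb R}\psi'(x)\,\mathbb P(S_n\ge x)\,dx\lesssim\frac{\rho^n}{\sqrt n}\int_{\mathbb R}\psi(x)e^{-\theta x}dx .$$
The last integral is finite because $0<\theta<1$. In the other direction, for $n\ge n_0$,
$$\mathbb E\psi(S_n)\ge\mathbb P(S_n\ge0)\gtrsim\frac{\rho^n}{\sqrt n}.$$
The finitely many remaining $n$ only affect the constant, since $\psi>0$. Now apply Proposition 3. ∎

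## 4. Proof of the tail estimate

We use the usual Nagaev–Guivarc'h Fourier method. Buraczewski and Mentemeier [10] used it to obtain sharp tail asymptotics under further hypotheses. Our rough bounds need only small frequencies, which is why no non-lattice assumption appears.

**Step 1: contraction.** Let $X$ be the compact set of row vectors $x\in\mathcal K$ with $|x|=1$, and write $x\cdot G=xG/|xG|$. For $x,y\in X$ put
$$a=\min_i y_i/x_i,\qquad b=\max_i y_i/x_i,\qquad d(x,y)=1-a/b .$$
Thus $d=1-e^{-d_H}$, where $d_H$ is Hilbert's projective metric. It is a metric on $X$, Lipschitz equivalent to the Euclidean one, and $d\le\kappa:=1-B^{-2}$.

Let $M$ be a mean matrix and $x\ne y$. Both $(y-ax)M$ and $xM$ lie in $\mathcal K$. So the ratios $((y-ax)M)_j/(xM)_j$ lie in $[B^{-2}t,t]$, where $t\le b-a$ is the largest of them. This gives a form of Birkhoff's contraction inequality:
$$d(x\cdot M,y\cdot M)\le\frac{\kappa t}{a+t}\le\kappa\,d(x,y). \tag{7}$$

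On the Banach space of complex Lipschitz functions on $(X,d)$, define
$$P_z\varphi(x)=\mathbb E\big[|xM_1|^z\varphi(x\cdot M_1)\big],\qquad0<\operatorname{Re}z<1 .$$
By (1) and (7), the operator under the expectation has norm $\lesssim(1+|z|)(1+|M_1|)$. It is holomorphic in $z$, so $P_z$ is a holomorphic family of bounded operators. Moreover,
$$\mathbb Ee^{zS_n}=p^z\,(P_z^n1)(\mathbf 1/p).$$

**Step 2: spectral gap.** Fix $s\in(0,1)$ and write $\lambda=\lambda(s)$. The functions $x\mapsto\lambda^{-n}\mathbb E|xG_n|^s$ on $\mathcal K$ are increasing and homogeneous of degree $s$. By (1) and (3), they are $\asymp|x|^s$. These properties make them uniformly Lipschitz on $X$. By Arzelà–Ascoli, their Cesàro means have a subsequential limit $v$ with the same properties, and $P_sv=\lambda v$.

The Markov operator $Q\varphi=P_s(v\varphi)/(\lambda v)$ satisfies
$$Q^n\varphi(x)=\mathbb E[w_x\,\varphi(x\cdot G_n)],\qquad w_x=\frac{v(xG_n)}{\lambda^nv(x)},\qquad \mathbb Ew_x=1 .$$
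Take $x\ne y$ and write $d=d(x,y)$. From $ax\le y\le bx$ we get $w_y\ge(a/b)^sw_x\ge(1-d)w_x$. So $w_y=(1-d)w_x+d\,w'$ for a probability density $w'$, and
$$\begin{aligned}Q^n\varphi(y)-Q^n\varphi(x)={}&(1-d)\,\mathbb E\big[w_x\big(\varphi(y\cdot G_n)-\varphi(x\cdot G_n)\big)\big]\\&+d\,\big(\mathbb E[w'\varphi(y\cdot G_n)]-\mathbb E[w_x\varphi(x\cdot G_n)]\big).\end{aligned}$$
Bound the first term by (7). In the second, two averages of $\varphi$ differ by at most $\kappa\operatorname{Lip}\varphi$. Hence
$$\operatorname{Lip}(Q^n\varphi)\le(\kappa^n+\kappa)\operatorname{Lip}\varphi .$$

The factor is less than $1$ for large $n$, so by iteration $\operatorname{Lip}(Q^n\varphi)$ decays geometrically. Also $\|Q^{n+1}\varphi-Q^n\varphi\|_\infty\le\operatorname{Lip}(Q^n\varphi)$. Thus $Q^n$ converges geometrically in operator norm to a projection onto the constants. So $\lambda$ is an algebraically simple eigenvalue of $P_s$, and the rest of the spectrum lies in an open disc about $0$ of some radius $r<\lambda$.

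**Step 3: the characteristic function near zero.** In this situation, analytic perturbation theory [11, Chapter VII, §1] gives
$$P_z^n=\ell(z)^n\Pi_z+O(r^n)$$
uniformly for complex $z$ near $s$. Here the eigenvalue $\ell(z)$ and the projection $\Pi_z$ are holomorphic, and $\ell(s)=\lambda(s)$. Consequently
$$\mathbb Ee^{zS_n}=\ell(z)^n\big(h(z)+o(1)\big)$$
uniformly near $s$, with $h$ holomorphic. By (3), $h(s)\ge1$. Taking ratios of consecutive terms shows that $\ell(z)=\lambda(z)$ for real $z$ near $s$.

Hence $\Lambda$ is analytic on $(0,1)$. It is nonconstant, so it is constant on no interval. By convexity, $\theta$ is the only zero of $\Lambda'$.

Define the finite measure $\nu_n(du)=\rho^{-n}e^{\theta u}\,\mathbb P(S_n\in du)$. Uniformly for small real $t$,
$$\hat\nu_n(t):=\int e^{itu}\nu_n(du)=e^{n(\Lambda(\theta+it)-\Lambda(\theta))}\big(h(\theta+it)+o(1)\big).$$

Let $cz^m$, with $m\ge2$, be the first nonzero Taylor term of $\Lambda(\theta+z)-\Lambda(\theta)$. Then $\hat\nu_n(tn^{-1/m})/\hat\nu_n(0)\to e^{c(it)^m}$, and the limit is a characteristic function by Lévy's continuity theorem. A characteristic function of the form $1+o(t^2)$ is identically $1$. Therefore $m=2$, and $\sigma^2:=\Lambda''(\theta)>0$. It follows that, for some $\eta\in(0,1)$,
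$$|\hat\nu_n(t)|\lesssim e^{-n\sigma^2t^2/4}\quad(|t|\le4\eta),\qquad\hat\nu_n(t/\sqrt n)\to h(\theta)e^{-\sigma^2t^2/2}\quad(t\in\mathbb R).$$

**Step 4: inversion.** Let $H$ be even, continuous and integrable, with Fourier transform $\hat H$ supported in $[-4\eta,4\eta]$. Fourier inversion and dominated convergence give, uniformly in $x\in\mathbb R$,
$$\begin{aligned}\sqrt n\int H(u-x)\,\nu_n(du)&=\frac1{2\pi}\int\hat H\Big(\frac t{\sqrt n}\Big)\hat\nu_n\Big(\frac t{\sqrt n}\Big)e^{-itx/\sqrt n}dt\\&=\frac{h(\theta)}{\sigma\sqrt{2\pi}}\,e^{-x^2/(2\sigma^2n)}\int H+o(1).\end{aligned}\tag{8}$$

First take $H_+(u)=\big(\sin(\eta u)/(\eta u)\big)^4$. It is nonnegative and bounded away from $0$ on $[0,1]$, so $\nu_n([x,x+1])\lesssim n^{-1/2}$ for all $x$ and $n$.

Next take $H_-(u)=(1-u^2/L^2)H_+(u)$, with $L$ so large that $\int H_->0$. This function also satisfies the conditions on $H$, and $H_-\le\mathbf 1_{[-L,L]}$. Applying (8) at $x+L$ gives $\nu_n([x,x+2L])\gtrsim n^{-1/2}$ for large $n$ and $0\le x\le\sqrt n$.

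Both bounds of Proposition 4 now follow from
$$\mathbb P(S_n\ge x)=\rho^n\int_{[x,\infty)}e^{-\theta u}\,\nu_n(du).$$
This completes the proof of Proposition 4, and so of Theorem 1. ∎

## 5. Proof of Theorem 2

This section replaces Section 3 and uses the same two tools, rotation and Proposition 4. Put $r_n=\rho^nn^{-3/2}$ and $\underline S_n=\min_{0\le k\le n}S_k$.

**Lemma 5.** *Under H1 and H2, for $n\ge1$, $a\ge0$ and $x\ge-a$,*
$$\mathbb P(\underline S_n\ge-a,\ S_n\ge x)\lesssim(1+a)^3(1+a+x)\,e^{-\theta x}\,r_n .$$

*Proof.* Put $a'=a+2D+1$, $k=n_0+\lceil a'^2\rceil$ and $y=1+a+x\ge1$. Take the cycle of length $N=n+k$.

When $T_N>0$, the future minimum $F_j=\min_{i\ge j}T_i$ is finite and nondecreasing in $j$, and $F_N=F_0+T_N$. By rotation, $\mathbb E[F_{j+1}-F_j;\,T_N\ge y]$ does not depend on $j$. Hence
$$\mathbb E[F_k-F_0;\,T_N\ge y]=\frac kN\,\mathbb E[T_N;\,T_N\ge y]\lesssim k\,y\,e^{-\theta y}\rho^kr_n, \tag{9}$$
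where the last step uses $T_N\le S_N$ and Proposition 4.

Consider the event
$$\mathcal E=\{S_k\ge a'\}\cap\Big\{\min_{k\le i\le N}S_{k,i}\ge-a,\ \ S_{k,N}\ge x\Big\}.$$
On $\mathcal E$, (2) gives $T_N\ge y$ and $T_i\ge1$ for $k\le i\le N$. As $F_0\le0$, it follows that $F_k\ge\min(1,F_N)\ge F_0+1$. So $\mathbb P(\mathcal E)$ is at most the left side of (9).

On the other hand, independence and Proposition 4 give
$$\mathbb P(\mathcal E)\gtrsim\rho^kk^{-1/2}e^{-\theta a}\,\mathbb P(\underline S_n\ge-a,\ S_n\ge x).$$
Compare the two bounds and use $k^{3/2}\lesssim(1+a)^3$. ∎

**Upper bound.** Markov's inequality in each generation gives $q_n\le\min(1,e^{\underline S_n})$. So for $\delta>0$,
$$q_n^\delta\le\int_0^\infty\delta e^{-\delta a}\,\mathbf 1\{\underline S_n\ge-a\}\,da .$$
Take $\delta=1$ and apply Lemma 5 with $x=-a$:
$$\mathbb Eq_n\lesssim r_n\int_0^\infty(1+a)^3e^{-(1-\theta)a}da\lesssim r_n .$$
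Taking instead $\delta=\theta/2$, and applying Lemma 5 at $\max(x,-a)$, gives a bound needed below:
$$\mathbb E[q_n^{\theta/2};\,S_n\ge x]\lesssim(1+|x|)\,e^{-\theta x}\,r_n\qquad(x\in\mathbb R). \tag{10}$$

**Lower bound.** Put $b_k=\sum_i\mathbb E_f|\xi_k^i|^2$ and $\beta_k=b_k/|M_k|\ge1$. Count pairs of particles of generation $n$ according to their last common ancestor, and use (1):
$$\mathbb E_f|Z_n|^2\le|G_n|+\sum_{k=1}^n|G_{k-1}|\,b_k\,|G_{k,n}|^2\lesssim|G_n|^2\sum_{k=1}^n\beta_ke^{-S_k}.$$
Since $\mathbb E_f|Z_n|\asymp|G_n|$, the Cauchy–Schwarz inequality yields
$$\frac1{q_n}\lesssim\sum_{k=1}^n\beta_ke^{-S_k}. \tag{11}$$

Take the cycle of length $N=n+1$, with $\beta_0=\beta_N$, and put
$$\omega_k=\beta_ke^{-T_k},\qquad R_j=\frac{\omega_j}{\omega_j+\dots+\omega_{j+n}} .$$
If $T_N\ge0$, then $\omega_{k+N}\le\omega_k$. The denominators are then nonincreasing in $j$, so $R_0+\dots+R_n\ge1$. Rotation by $j$ turns $R_0$ into $R_j$. Hence, for large $n$,
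$$\mathbb E[R_0;\,T_N\ge0]\ge\frac{\mathbb P(T_N\ge0)}N\ge\frac{\mathbb P(S_N\ge D)}N\gtrsim r_n .$$

By (11) and $T_k\le S_k$, we have $R_0\lesssim\min(1,\beta_Nq_n)$. Also, $T_N\ge0$ implies $S_n\ge-\log|M_N|$. Split according to whether $\beta_N$ exceeds a level $J$. Then condition on $f_N$, which is independent of $(q_n,S_n)$, and apply (10):
$$\begin{aligned}r_n&\lesssim J\,\mathbb Eq_n+\mathbb E\big[(\beta_Nq_n)^{\theta/2};\ \beta_N>J,\ S_n\ge-\log|M_N|\big]\\&\lesssim J\,\mathbb Eq_n+r_n\,\mathbb E[V;\,\beta_1>J].\end{aligned}$$
The constants do not depend on $J$, and
$$V=(b_1|M_1|)^{\theta/2}\big(1+\big|\log|M_1|\big|\big)\lesssim b_1^{\theta/2}\big(1+|M_1|^{1/2}\big)\lesssim1+b_1 .$$

By hypothesis $\mathbb Eb_1<\infty$, so $\mathbb E[V;\beta_1>J]\to0$ as $J\to\infty$. For a large fixed $J$, the last term is absorbed into the left side. This gives $\mathbb Eq_n\gtrsim r_n$ for large $n$. The remaining $n$ only affect the constant, since $q_n>0$ almost surely. ∎
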